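\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\pn}[1]{\langle #1\rangle}
\newcommand{\br}{\bar\rho}
\newcommand{\bM}{\bar M}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\hh}{\mathrm h}
\newcommand{\TT}{\mathrm T}
\newcommand{\dd}{\mathrm d}
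\newcommand{\ddt}{\frac{\dd}{\dd t}}

\title{A Short Proof of Nonlinear Stability and Instability in the\\
Rayleigh--Taylor Problem of Stratified Compressible MHD Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the criteria of F.~Jiang and S.~Jiang for the magnetic
Rayleigh--Taylor problem of two compressible, viscous, non-resistive fluids. The
equilibrium is stable, with algebraic decay, if their discriminant satisfies
$\Xi<1$ and the base field is not horizontal. It is unstable in the Hadamard
sense if $\Xi>1$. We keep the function spaces and the decay rate of the original
theorems. The problem is written as one conservation law, and both criteria are
deduced from one linear energy inequality. Differentiating along the base field
removes the third layer of the original energy method, and the decay follows from
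the energy of order zero. The unstable solutions start from a flat interface, so
their initial data need no correction. A proof of local existence is included.
\end{abstract}

\section{Introduction}

A heavy fluid resting on a lighter one can lower its potential energy by sinking,
so ripples on the interface tend to grow. This is the Rayleigh--Taylor (RT)
instability \cite{Ray,Tay}. A perfectly conducting fluid carries its magnetic
lines with it, and their tension opposes the ripples. The linear theory of this
competition starts with Kruskal and Schwarzschild \cite{KS} and Hide \cite{Hide}.

The nonlinear theory of viscous magnetohydrodynamic (MHD) fluids without
resistivity is much more recent. Tan and Wang \cite{TW} treated one fluid in a
slab, near a vertical field, by the two-tier energy method of Guo and Tice
\cite{GT13}. Wang \cite{Wang} found the sharp stability threshold for two
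incompressible layers. For two compressible layers, Jiang and Jiang \cite{JJ}
proved a stability theorem and an instability theorem in terms of a number $\Xi$.
Their stability proof couples three energy inequalities. It rests on separate
estimates for the Jacobian, the inverse deformation gradient, the normal vector,
and the nonlinear terms in the bulk and on the interface. Their instability proof
needs a further nonlinear energy inequality, and a correction of the initial data
to meet the compatibility conditions. Such corrections also occur in
\cite{JTW,JJZ}. The purpose of this article is to prove both theorems of
\cite{JJ} in full by a shorter route.

We first describe the model. Let $\mathbb T^2$ be a flat torus, $h_-<0<h_+$, and
$\Omega_0:=\mathbb T^2\times(h_-,h_+)$. A moving interface divides $\Omega_0$
into an upper and a lower fluid. In each of them the density $\rho$, the velocity
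$V$ and the magnetic field $M$ satisfy
\begin{equation}\label{euler}
\begin{cases}
\rho_t+\dv(\rho V)=0,\\
\rho(V_t+V\cdot\nabla V)+\dv\cS=-g\rho e_3,\\
M_t+V\cdot\nabla M=M\cdot\nabla V-M\dv V,\qquad \dv M=0,
\end{cases}
\end{equation}
where $g,\lambda>0$, $(\nabla V)_{ij}=\partial_jV_i$, the divergence of a matrix
is taken row by row, and
\[
\cS:=\Big(P(\rho)+\frac\lambda2|M|^2\Big)I-\lambda M\otimes M-\DD\nabla V,\qquad
\DD H:=\mu(H+H^\TT)+\Big(\varsigma-\frac{2\mu}3\Big)(\tr H)I.
\]
Each fluid has its own constants $\mu=\mu_\pm>0$, $\varsigma=\varsigma_\pm\ge0$
and its own smooth, positive, strictly increasing pressure law $P=P_\pm$. The
interface moves with the fluids. The velocity and the normal stress are continuous
across it, and $V=0$ on $\partial\Omega_0$.

Put $\Omega_+:=\mathbb T^2\times(0,h_+)$, $\Omega_-:=\mathbb T^2\times(h_-,0)$,
$\Omega:=\Omega_+\cup\Omega_-$ and $\Sigma:=\mathbb T^2\times\{0\}$. Let
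$\jump f$ be the upper trace of $f$ on $\Sigma$ minus the lower one. The magnetic
RT (MRT) equilibrium is $(\rho,V,M)=(\br(x_3),0,\bM)$ with interface $\Sigma$,
where $\bM$ is a constant vector, $\br\in W^{1,\infty}(\Omega)$, and
\begin{equation}\label{equil}
(P(\br))'=-g\br\ \text{ in }\Omega,\qquad \jump{P(\br)}=0,\qquad
\inf\br>0,\qquad \jump{\br}>0.
\end{equation}
Then $P'(\br)\ge g\inf\br/\|\br'\|_{L^\infty}$. Hence $p:=\br P'(\br)$ has a
positive lower bound, and the equation $\br'=-g\br/P'(\br)$ shows that $\br$ is
smooth in the closure of each layer.

Section \ref{s:lag} turns the model into a conservation law on $\Omega$ and
defines $\Xi$. Section \ref{s:main} states the two theorems and explains the ideas
and their sources. Section \ref{s:pre} contains the local theory and the linear
energy inequality. Stability is proved in Section \ref{s:stab}, and instability
in Section \ref{s:inst}. The only results used without proof are the textbook
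facts listed in Section \ref{s:known}. We do not revisit the explicit sufficient
conditions for $\Xi<1$ or $\Xi>1$, or the viscoelastic variant, which are also
discussed in \cite{JJ}.

\section{Reformulation in Lagrangian coordinates}\label{s:lag}

We write $\int:=\int_\Omega\dd y$, $H^k:=H^k(\Omega)$ and
$H^1_0:=H^1_0(\Omega_0)$. Thus elements of $H^k$ may jump across $\Sigma$, while
elements of $H^1_0$ do not. The norms of $H^k$ and $L^2(\Sigma)$ are
$\|\cdot\|_k$ and $|\cdot|_0$. We also write $w_\hh:=(w_1,w_2)$ and
$\dv_\hh w_\hh:=\partial_1w_1+\partial_2w_2$.

\subsection{Transformed MRT problem}

Let $y+\eta(y,t)$ be the position of the particle with label $y\in\Omega$, and set
\[
u:=\eta_t,\qquad F:=I+\nabla\eta,\qquad J:=\det F,\qquad \cA:=F^{-\TT}.
\]
If $\varrho$ and $B$ are the density and the field at the particle, then
\eqref{euler} says that $\varrho J$ and $JF^{-1}B$ do not depend on $t$. As in
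\cite{TW,JJ}, they are given their equilibrium values, so that $\varrho=\br/J$
and $B=J^{-1}F\bM$. The stress becomes
\[
\cS_\cA:=\Big(P(\br/J)+\frac\lambda2|B|^2\Big)I-\lambda B\otimes B
-\DD(\nabla u\,F^{-1}),
\]
and one arrives at the transformed MRT (TMRT) problem of \cite{JJ}:
\begin{equation}\label{TMRT}
\begin{cases}
\eta_t=u,\quad \br J^{-1}u_t+\dv_\cA\cS_\cA=-g\br J^{-1}e_3&\text{in }\Omega,\\
\jump{\cS_\cA}\vec n=0,\quad \jump\eta=\jump u=0&\text{on }\Sigma,\\
\eta=u=0&\text{on }\partial\Omega_0,\\
(\eta,u)|_{t=0}=(\eta_0,u_0)&\text{in }\Omega.
\end{cases}
\end{equation}
Here $(\dv_\cA S)_i:=\sum_{j,k}\cA_{jk}\partial_kS_{ij}$ and
$\vec n:=J\cA e_3/|J\cA e_3|$. The vector
$J\cA e_3=\partial_1(y+\eta)\times\partial_2(y+\eta)$ does not jump across
$\Sigma$.

Let $q:=P(\br)+\lambda|\bM|^2/2$, and let $\bar\cS:=qI-\lambda\bM\otimes\bM$ be
the equilibrium stress. By \eqref{equil}, $\dv\bar\cS=-g\br e_3$ and
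$\jump{\bar\cS}=0$. We shall work with the perturbation of the Piola--Kirchhoff
stress,
\begin{equation}\label{piola}
\begin{aligned}
\cT&:=\bar\cS-J\cS_\cA\cA\\
&\phantom{:}=\bar\cS-\Big(P(\br/J)+\frac\lambda2|B|^2\Big)J\cA
+\lambda B\otimes\bM+J\,\DD(\nabla u\,F^{-1})\cA.
\end{aligned}
\end{equation}
Piola's identity $\dv(J\cA)=0$ turns the momentum equation into
$\br u_t=\dv\cT$. Moreover $\jump\cT e_3=-|J\cA e_3|\jump{\cS_\cA}\vec n$. So, for
$\eta$ and $u=\eta_t$ with values in $H^1_0$, the momentum equation and the stress
condition together are equivalent to
\begin{equation}\label{weak}
(u_t,\phi)_{\br}+\int\cT:\nabla\phi=0\quad\text{for all }\phi\in H^1_0,
\qquad\text{where }(w,\phi)_{\br}:=\int\br\,w\cdot\phi.
\end{equation}
No integral over $\Sigma$ appears, and gravity has been absorbed into $\cT$.

\subsection{Linear analysis}

In each layer $\cT$ is a smooth function of $y_3$ and
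$z=(G,H):=(\nabla\eta,\nabla u)$. Put $b(G):=G\bM-(\tr G)\bM$. Up to $O(|G|^2)$,
\[
P(\br/J)=P(\br)-p\tr G,\qquad B=\bM+b(G),\qquad J\cA=I+(\tr G)I-G^\TT.
\]
Therefore
\begin{equation}\label{split}
\begin{gathered}
\cT=\CC G+\DD H+\cN(y_3,z),\qquad \CC G:=\CC_0G-q\big((\tr G)I-G^\TT\big),\\
\CC_0G:=\big(p\tr G-\lambda\bM\cdot b(G)\big)I+\lambda\,b(G)\otimes\bM,
\end{gathered}
\end{equation}
where $\cN=O(|z|^2)$. By \eqref{piola}, $\cN$ is affine in $H$ and vanishes when
$G=0$. Taylor's formula then gives, for small $G$,
\begin{equation}\label{Nform}
\cN(y_3,z)=\Phi(y_3,G)z,\qquad \Phi\text{ smooth},\qquad \Phi(y_3,0)=0.
\end{equation}
This is all we need to know about $\cN$. We write
$\cN[\eta]:=\cN(y_3,\nabla\eta,\nabla\eta_t)$.

Since $\CC_0G:G'=p\tr G\tr G'+\lambda b(G)\cdot b(G')$, the forms
\[
Q(w,\phi):=\int\CC\nabla w:\nabla\phi,\qquad
\Psi(w,\phi):=\int\DD\nabla w:\nabla\phi
\]
are symmetric. We abbreviate $Q(w):=Q(w,w)$, and likewise for other forms. For
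$\gamma\ge0$ let
\[
Q_\gamma:=Q+\gamma\Psi+\gamma^2(\cdot,\cdot)_{\br},\qquad
\Psi_\gamma:=\Psi+2\gamma(\cdot,\cdot)_{\br}.
\]
The linear problem that we shall study is
\begin{equation}\label{lin}
\xi_t=v,\qquad
\ddt(v,\phi)_{\br}+\Psi_\gamma(v,\phi)+Q_\gamma(\xi,\phi)=-\int f:\nabla\phi
\quad\text{for all }\phi\in H^1_0.
\end{equation}
Indeed, $\eta$ satisfies \eqref{weak} exactly when $\xi=e^{-\gamma t}\eta$
satisfies \eqref{lin} with $f=e^{-\gamma t}\cN[\eta]$. The case $\gamma=0$, $f=0$
is the \emph{linearized problem}.

The coefficients of $\partial_3^2v$ and $\partial_3^2\xi$ in \eqref{lin} are the
symmetric matrices given by $Ax:=(\DD(x\otimes e_3))e_3$ and
$A_\gamma x:=((\CC_0+\gamma\DD)(x\otimes e_3))e_3$. The term with $q$ does not
contribute to them. They satisfy
\begin{equation}\label{normal}
x\cdot Ax=\mu|x|^2+\Big(\varsigma+\frac\mu3\Big)x_3^2,\qquad
x\cdot A_\gamma x=px_3^2+\lambda|\bM_3x-x_3\bM|^2+\gamma\,x\cdot Ax.
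\end{equation}
Thus $A$ is uniformly positive definite, and so is $A_\gamma$ if $\bM_3\ne0$ or
$\gamma>0$.

Finally, the discriminant of \cite{JJ} is
\begin{equation}\label{Xi}
\Xi:=\sup_{w\in H^1_0}\frac{R(w)}{D(w)},\qquad
\begin{aligned}
R(w)&:=g\jump{\br}|w_3|_0^2+\int\big(g\br'w_3^2+2g\br\,w_3\dv w\big),\\
D(w)&:=\int\big(p|\dv w|^2+\lambda|\bM\cdot\nabla w-\bM\dv w|^2\big).
\end{aligned}
\end{equation}
If $D(w)=0$, the quotient is read as $+\infty$ when $R(w)>0$ and is ignored
otherwise. We check in Lemma \ref{l:forms} that $Q=D-R$.

\section{Main results}\label{s:main}

The following notation is used from here on.

(1) $a\lesssim b$ means $a\le Cb$. The positive constants $C$ and $c$ depend only
on the domain and the physical data, unless something else is said.

(2) One time derivative counts as two space derivatives. For a time interval $\cI$
and $m\in\{1,3\}$,
\[
\pn f_k^2:=\sum_{2j\le k}\|\partial_t^jf\|_{k-2j}^2,\qquad
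\|f\|_{Y^k(\cI)}^2:=\int_\cI\pn f_k^2\,\dd t,\qquad
\|\eta\|_{X^m(\cI)}:=\|(\eta,\eta_t)\|_{Y^{2m+1}(\cI)}.
\]
These norms define the spaces $Y^k(\cI)$ and $X^m(\cI)$. Elements of $X^m(\cI)$
are also required to take values in $H^1_0$.

(3) We put $\cE_m[\eta]:=\|\eta\|_{2m+1}^2+\pn{\eta_t}_{2m}^2$ and
\[
\cE:=\cE_3[\eta],\qquad
\cD:=\|(\eta,\bM\cdot\nabla\eta,\dv\eta)\|_6^2+\pn u_7^2,\qquad
\cL:=\|\eta\|_4^2+\|u\|_3^2+\|u_t\|_1^2.
\]

(4) A \emph{solution} of \eqref{TMRT} is continuous in time with values in
$H^3\times H^2$, and has $\inf_\Omega J>0$ at each time. It is \emph{strong} if
also $u\in L^2(\cI;H^3)$ for every compact interval $\cI$ on which it is defined.

(5) The data determine the initial values $u^{(j)}$ of $\partial_t^ju$ and
$\cT^{(j)}$ of $\partial_t^j\cT$, through $u^{(0)}=u_0$, the chain rule, and
$\br u^{(j+1)}=\dv\cT^{(j)}$. We call
$(\eta_0,u_0)\in(H^{2m+1}\cap H^1_0)\times H^{2m}$ \emph{$m$-compatible} if
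\begin{equation}\label{compat}
u^{(j)}\in H^1_0\quad\text{and}\quad\jump{\cT^{(j)}}e_3=0
\qquad\text{for }0\le j<m.
\end{equation}
By Leibniz's rule, the second set of conditions may be replaced by
$\partial_t^j(\jump{\cS_\cA}\vec n)|_{t=0}=0$ for $0\le j<m$.

\subsection{Stability result of the TMRT problem}

\begin{thm}\label{t:stab}
Suppose that $\bM_3\ne0$ and $\Xi<1$. There is $\delta>0$ with the following
property. If $(\eta_0,u_0)$ is $3$-compatible and
$\|\eta_0\|_7^2+\|u_0\|_6^2\le\delta^2$, then \eqref{TMRT} has a unique global
solution $(\eta,u)\in C([0,\infty);H^7\times H^6)$, and
\begin{equation}\label{main}
\sup_{t\ge0}\cE(t)+\int_0^\infty\cD\,\dd t+\sup_{t\ge0}(1+t)^3\cL(t)
\lesssim\|\eta_0\|_7^2+\|u_0\|_6^2.
\end{equation}
\end{thm}

\begin{rem}
This contains \cite[Theorem 3.1]{JJ}, which bounds
\[
\mathcal G(\infty)=\sup_t\|\eta\|_7^2
+\int_0^\infty\frac{\|(\eta,u)\|_7^2}{(1+t)^{3/2}}\,\dd t
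+\sup_t\cE_H+\int_0^\infty\cD_H\,\dd t+\sup_t(1+t)^3\cE_L.
\]
The functionals $\cE_H$, $\cD_H$, $\cE_L$ of \cite{JJ} involve only some of the
derivatives in $\cE$, $\cD$, $\cL$, respectively, and
$\|(\eta,u)\|_7^2\le\cE+\cD$. Estimate \eqref{main} also gives
$u\in L^2(0,\infty;H^7)$ without a weight.

In \cite{JJ} the compatibility conditions are displayed for $j=1,2$. The stress
condition for $j=0$ and the continuity of $u^{(j)}$ across $\Sigma$ are left
implicit. They are necessary for the conclusion. Indeed, a solution in
$C(H^7\times H^6)$ has $\partial_t^ju\in C(H^{6-2j})$ by the equation, so its
boundary conditions hold at $t=0$ together with two time derivatives.
\end{rem}

The proof rests on three observations.

First, in the form \eqref{weak} the whole nonlinearity is the single stress
$\cN$, and one Moser estimate controls it. The Piola--Kirchhoff stress, and the
null Lagrangians used in Section \ref{s:forms}, are classical tools of
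elasticity; see \cite{Ball}.

Second, $\CC_0\nabla\eta$ depends only on $\dv\eta$ and $\bM\cdot\nabla\eta$,
which are the derivatives of $\eta$ that are damped. We therefore recover the
non-tangential derivatives by differentiating along $\bM$ instead of $e_3$. No
undamped derivative of top order then appears in the linear terms. Such terms are
the reason for the third energy layer in \cite{JJ}.

Third, the nonlinear term in the energy inequality of order zero is bounded by
$\|(\eta,u)\|_0^2\|(\eta,u)\|_6$. That inequality therefore closes by itself and
gives the decay, and no differentiated lower-order energy is needed.

The closest earlier argument is that of Tan and Wang \cite{TW} for one compressible
fluid and a vertical field. Testing with both $u$ and $\eta$, and reading the
momentum equation as an ODE in time for the normal derivatives, are taken from
\cite{TW,Wang,JJ}. Our $\cE$ and $\cD$ are the functionals of \cite{TW}, with
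$\bM\cdot\nabla$ in place of $\partial_3$. Obtaining decay by interpolation
against a bounded high norm, and feeding the decay back into the high norm, is
the idea of \cite{GT13}.

\subsection{Instability result of the TMRT problem}

\begin{thm}\label{t:inst}
Suppose that $\Xi>1$, where $\bM$ may be horizontal or zero. There are positive
constants $\Lambda$, $m_0$, $\epsilon$, $\delta_0$ and a field
$\tilde u_0\in C_c^\infty(\Omega)$ with the following property. For
$0<\delta<\delta_0$, the data $(\eta_0,u_0)=(0,\delta\tilde u_0)$ satisfy
$\jump{\cS_\cA}|_{t=0}=0$ and generate a unique maximal strong solution
$(\eta,u)\in C([0,T^{\max});H^3\times H^2)$ of \eqref{TMRT}. The time
$T^\delta:=\Lambda^{-1}\ln(2\epsilon/(m_0\delta))$ lies in $(0,T^{\max})$, and
\begin{equation}\label{escape}
\|u_3(T^\delta)\|_0,\ \ \|u_\hh(T^\delta)\|_0,\ \
\|\dv_\hh u_\hh(T^\delta)\|_0,\ \ |u_3(T^\delta)|_0\ \ge\ \epsilon.
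\end{equation}
\end{thm}

This is \cite[Theorem 3.2]{JJ}, where the data have the form
$\delta(\tilde\eta_0,\tilde u_0)+\delta^2(0,u_{\mathrm r})$, with the additional
information that one can take $\tilde\eta_0=u_{\mathrm r}=0$.

The growth rate $\Lambda$ is found by the modified variational method of Guo and
Tice \cite{GT10}. The passage from linear to nonlinear growth follows the bootstrap
of \cite{GS,GHS}. We do not start from a growing mode, which would require a
correction of the data. We start from a velocity that vanishes near $\Sigma$, and
show that the fastest mode takes over, in the spirit of \cite{GHS}. This step and
the error estimate both follow from the linear inequality used for Theorem
\ref{t:stab}, with $\gamma=\Lambda$ and $\gamma=3\Lambda/2$ in place of
$\gamma=0$.

\section{Preliminaries}\label{s:pre}

\subsection{Well-known estimates and inequalities}\label{s:known}

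Besides the Poincar\'e inequality and the Sobolev, trace and Rellich theorems, we
use the following facts.

(1) \emph{Interpolation.} If $j=(1-\theta)i+\theta k$ and $0\le\theta\le1$, then
$\|f\|_j\lesssim\|f\|_i^{1-\theta}\|f\|_k^\theta$.

(2) \emph{Moser estimates} \cite[Chapter 13]{Taylor}. On $\Omega_\pm$, or on a
bounded interval,
\begin{equation}\label{moser}
\|fh\|_{H^k}\lesssim\|f\|_{L^\infty}\|h\|_{H^k}+\|f\|_{H^k}\|h\|_{L^\infty},
\qquad \|\Theta(\cdot,f)\|_{H^k}\lesssim\|f\|_{H^k}.
\end{equation}
In the second estimate $f$ takes values in a fixed closed ball about $0$, on which
$\Theta$ is smooth, and $\Theta(\cdot,0)=0$.

(3) \emph{Intermediate derivatives and traces in time}
\cite[Chapter 1, Theorems 2.3, 3.1 and 3.2]{LM}. We have
$Y^6(\cI)=L^2(\cI;H^6)\cap H^3(\cI;L^2)$ with equivalent norms. For $k\ge1$,
\begin{equation}\label{trace}
\|f\|_{C(\bar\cI;H^k)}\lesssim\|f\|_{L^2(\cI;H^{k+1})}+\|f_t\|_{L^2(\cI;H^{k-1})}.
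\end{equation}
These constants depend on $\cI$ only through a lower bound for its length. Given
$f^{(j)}\in H^{2m-1-2j}$ for $0\le j<m$, there is $f\in Y^{2m}(0,1)$ with
$\partial_t^jf(0)=f^{(j)}$ and
$\|f\|_{Y^{2m}(0,1)}\lesssim\sum_j\|f^{(j)}\|_{2m-1-2j}$.

(4) \emph{Lions' theorem} \cite[Chapter 3]{LM}. Let $a$ be a bounded coercive form
on $H^1_0$, $\ell\in L^2(0,T;(H^1_0)^*)$ and $w_0\in L^2$. There is a unique
$w\in L^2(0,T;H^1_0)\cap C([0,T];L^2)$ with $w(0)=w_0$ and
$\ddt(w,\phi)_{\br}+a(w,\phi)=\ell(\phi)$ for all $\phi\in H^1_0$. Every solution
in $L^2(0,T;H^1_0)$ of this equation is continuous in $L^2$ and satisfies
$\frac12\ddt(w,w)_{\br}+a(w)=\ell(w)$.

\subsection{Korn's inequality and the stabilizing estimate}\label{s:forms}

\begin{lem}\label{l:korn}
Let $\eta\in H^3\cap H^1_0$ with $\inf J>0$, let $w\in H^1_0$, and put
$U:=\nabla w\,F^{-1}$. Then
\[
\int J\,\DD U:U\ge\min\{\mu_+,\mu_-\}\int J|U|^2.
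\]
In particular, taking $\eta=0$, we have $\|w\|_1^2\lesssim\Psi(w)$.
\end{lem}

\begin{proof}
We may take $w\in C_c^\infty(\Omega_0)$. By Piola's identity,
$\int\det(F+s\nabla w)=\int J\det(I+sU)$ does not depend on $s$. Its coefficient
of $s^2$ gives $\int J\tr(U^2)=\int J(\tr U)^2$. It remains to multiply by $J$ and
integrate the pointwise inequality
\[
\DD U:U\ge\frac\mu2\Big|U+U^\TT-\frac23(\tr U)I\Big|^2
\ge\min\{\mu_+,\mu_-\}\Big(|U|^2+\tr(U^2)-\frac23(\tr U)^2\Big).\qedhere
\]
\end{proof}

\begin{lem}\label{l:forms}
For $w\in H^1_0$,
\begin{equation}\label{Qform}
Q(w)=D(w)-R(w),\qquad R(w)=2g\int\br\,w_3\dv_\hh w_\hh,\qquad
Q(w)\ge-g\jump{\br}|w_3|_0^2.
\end{equation}
For each $\gamma>0$ there are $c_\gamma,C_\gamma>0$ such that
\begin{equation}\label{garding}
Q_\gamma(w)\ge c_\gamma\|w\|_1^2-C_\gamma\|w\|_0^2.
\end{equation}
If $\bM_3\ne0$ and $\Xi<1$, then
\begin{equation}\label{stabilizing}
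\|(w,\bM\cdot\nabla w,\dv w)\|_0^2\lesssim Q(w).
\end{equation}
\end{lem}

\begin{proof}
Again take $w\in C_c^\infty(\Omega_0)$. The formula for $R$ follows by integrating
$g\br\,\partial_3(w_3^2)$ by parts in each layer. Horizontal integration by parts
gives
\[
\int_{\mathbb T^2}\big((\dv w)^2-\tr((\nabla w)^2)\big)\dd y_\hh
=2\partial_3\int_{\mathbb T^2}w_3\dv_\hh w_\hh\,\dd y_\hh.
\]
Multiply by $q$ and integrate by parts in $y_3$. Since $\jump q=0$ and
$q'=-g\br$, the result is $R(w)$, and \eqref{split} yields $Q=D-R$. Since
$\br'=-g\br^2/p$, definition \eqref{Xi} also gives
\[
D(w)-R(w)=\int\Big(p\big(\dv w-g\br w_3/p\big)^2+\lambda|b(\nabla w)|^2\Big)
-g\jump{\br}|w_3|_0^2.
\]
This proves \eqref{Qform}. Next, $Q(w)\ge-R(w)\ge-C\|w\|_0\|w\|_1$, so
\eqref{garding} follows from Lemma \ref{l:korn}.

If $\Xi<1$, then $Q(w)\ge(1-\Xi)D(w)\gtrsim\|(\dv w,\bM\cdot\nabla w)\|_0^2$.
Finally, the identity $\bM_3\int|w|^2=-2\int y_3\,w\cdot(\bM\cdot\nabla w)$ gives
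$\|w\|_0\lesssim\|\bM\cdot\nabla w\|_0$ when $\bM_3\ne0$.
\end{proof}

\begin{lem}\label{l:ell}
Let $a=\Psi$, or $a=Q_\gamma$ with $\gamma>0$. Suppose that $w\in H^1_0$,
$h\in H^k$, $f\in H^{k+1}$, and $a(w,\phi)=\int(h\cdot\phi-f:\nabla\phi)$ for all
$\phi\in H^1_0$. Then $\|w\|_{k+2}\lesssim\|h\|_k+\|f\|_{k+1}+\|w\|_0$, with a
constant depending on $k$ and $a$. For $a=\Psi$ the last term can be omitted.
\end{lem}

\begin{proof}
Horizontal difference quotients preserve $H^1_0$ and commute with the equation. So
Lemma \ref{l:korn} or \eqref{garding} bounds
$\|\partial_1^{\alpha_1}\partial_2^{\alpha_2}w\|_1$ successively for
$\alpha_1+\alpha_2=0,\dots,k+1$. By \eqref{normal}, the equation can be solved for
$\partial_3^2w$ in each layer. The remaining derivatives follow by induction on
the number of factors $\partial_3$.
\end{proof}

\subsection{Estimates of the nonlinear term}

\begin{lem}\label{l:N}
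Let $m\in\{1,3\}$, let $\cI$ be bounded, and let $\eta,\tilde\eta$ be small in
$X^m(\cI)$. Then
\begin{align}
\|\cN[\eta]-\cN[\tilde\eta]\|_{Y^{2m}(\cI)}
&\lesssim\|(\eta,\tilde\eta)\|_{X^m(\cI)}\|\eta-\tilde\eta\|_{X^m(\cI)},
\label{lip}\\
\|\cN[\eta]\|_{Y^6(\cI)}
&\lesssim\sup_\cI\|(\eta,\eta_t)\|_3\,\|\eta\|_{X^3(\cI)}\qquad\text{if }m=3.
\label{tame}
\end{align}
The constants and the required smallness depend on $\cI$ only through its length.
\end{lem}

\begin{proof}
Let $z=(G,H)=(\nabla\eta,\nabla\eta_t)$, and define $\tilde z$ in the same way.
Then $\|z\|_{Y^{2m}}\lesssim\|\eta\|_{X^m}$.

Let $m=3$. Apply \eqref{moser} in $y$ for fixed $t$, and in $t$ for fixed $y$.
Since $Y^6=L^2(H^6)\cap H^3(L^2)$, both estimates hold with $Y^6$ in place of
$H^k$ and with the $L^\infty$ norm of $\Omega\times\cI$. Now
$\cN(y_3,z)-\cN(y_3,\tilde z)=\Theta(y_3,z,\tilde z)(z-\tilde z)$, where $\Theta$
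is smooth and $\Theta(y_3,0,0)=0$. Hence
\[
\|\cN[\eta]-\cN[\tilde\eta]\|_{Y^6}\lesssim
\|(z,\tilde z)\|_{L^\infty}\|z-\tilde z\|_{Y^6}
+\|(z,\tilde z)\|_{Y^6}\|z-\tilde z\|_{L^\infty}.
\]
Both claims follow, because
$\|z\|_{L^\infty}\lesssim\sup_\cI\|(\eta,\eta_t)\|_3\lesssim\|\eta\|_{X^3}$.

Let $m=1$, and put $\|h\|_*:=\|h\|_{L^\infty(H^2)}+\|h_t\|_{L^2(L^\infty)}$. Since
$H^2$ is an algebra and $Y^2\subset L^\infty(L^2)$, we have
$\|hz\|_{Y^2}\lesssim\|h\|_*\|z\|_{Y^2}$. Also $\|G\|_*\lesssim\|\eta\|_{X^1}$,
and the chain rule and \eqref{moser} give
$\|\Phi(\cdot,G)-\Phi(\cdot,\tilde G)\|_*\lesssim\|G-\tilde G\|_*$. So
\eqref{lip} follows from \eqref{Nform}.
\end{proof}

\subsection{Local well-posedness}

\begin{pro}\label{p:loc}
Let $m\in\{1,3\}$. There are $\tau,r_0>0$ and $C_1\ge1$ such that all
$m$-compatible data with $r:=(\|\eta_0\|_{2m+1}^2+\|u_0\|_{2m}^2)^{1/2}\le r_0$
generate a solution $\eta\in X^m(0,\tau)$ of \eqref{TMRT}, with
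$\partial_t^ju\in C([0,\tau];H^{2m-2j})$ for $j\le m$ and
\begin{equation}\label{loc}
\sup_{[0,\tau]}\cE_m[\eta]^{1/2}+\|\eta\|_{X^m(0,\tau)}\le C_1r.
\end{equation}
The same holds for the linearized problem, with its own compatibility conditions
and for every $r$. Moreover, a strong solution of \eqref{TMRT}, of any size,
agrees with every solution that has the same data, as long as both exist.
\end{pro}

\begin{proof}
(1) \emph{Initial values.} Put $f^{(j)}:=\cT^{(j)}-\DD\nabla u^{(j)}$. Then
\begin{equation}\label{jets}
\sum_{j\le m}\|u^{(j)}\|_{2m-2j}+\sum_{j<m}\|f^{(j)}\|_{2m-1-2j}\lesssim r.
\end{equation}
For $m=1$ this follows from \eqref{Nform} and $H^2\cdot H^1\subset H^1$. For
$m=3$, let $z^{(0)}:=(\nabla\eta_0,\nabla u_0)$ and
$z^{(j)}:=(\nabla u^{(j-1)},\nabla u^{(j)})$ for $j\ge1$. Then
$\cT^{(0)}=\cT(z^{(0)})$, $\cT^{(1)}=\cT_z(z^{(0)})z^{(1)}$ and
$\cT^{(2)}=\cT_z(z^{(0)})z^{(2)}+\cT_{zz}(z^{(0)})(z^{(1)},z^{(1)})$ are
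successively $O(r)$ in $H^5$, $H^3$ and $H^1$.

(2) \emph{A parabolic problem.} Let $\tau\le1$, and let $\mathcal F$ be the closed
affine space of all $f\in Y^{2m}(0,\tau)$ with $\partial_t^jf(0)=f^{(j)}$ for
$j<m$. By Section \ref{s:known}(3) it contains an element $f^\circ$ of norm
$O(r)$. Given $f\in\mathcal F$, we construct $u$ such that, for $0\le j\le m$ and
$\phi\in H^1_0$,
\begin{equation}\label{par}
\ddt(\partial_t^ju,\phi)_{\br}+\Psi(\partial_t^ju,\phi)
=-\int\partial_t^jf:\nabla\phi,\qquad \partial_t^ju(0)=u^{(j)}.
\end{equation}
Lions' theorem provides $\partial_t^mu$. We integrate it $m$ times, with the
prescribed initial values, to define $u$. If \eqref{par} holds for $j+1$, then the
two sides of the equation for $j$ differ by a constant in time. This constant is
$(u^{(j+1)},\phi)_{\br}+\int\cT^{(j)}:\nabla\phi$, which is zero by
\eqref{compat}. So \eqref{par} holds for all $j$. The energy identity for $j=m$,
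followed by Lemma \ref{l:ell} for $j=m-1,\dots,0$, gives
\begin{equation}\label{maxreg}
\sup_{[0,\tau]}\|\partial_t^mu\|_0+\|u\|_{Y^{2m+1}}
\lesssim\|u^{(m)}\|_0+\|f\|_{Y^{2m}},
\end{equation}
with a constant independent of $\tau$. Put $\eta:=\eta_0+\int_0^tu\,\dd s$. Then
$\|\eta\|_{X^m}\lesssim r+\|f\|_{Y^{2m}}$.

(3) \emph{Contraction.} For small $f\in\mathcal F$ let
$\Gamma f:=\CC\nabla\eta+\cN[\eta]$. By Lemma \ref{l:N} and the chain rule,
$\Gamma f\in\mathcal F$. If $\tilde f\in\mathcal F$ gives rise to
$(\tilde\eta,\tilde u)$, then $u-\tilde u$ solves \eqref{par} with $f-\tilde f$
and zero initial values. Hence
$\|u-\tilde u\|_{Y^{2m+1}}\lesssim\|f-\tilde f\|_{Y^{2m}}$ and
$\|\eta-\tilde\eta\|_{Y^{2m+1}}\le\tau\|u-\tilde u\|_{Y^{2m+1}}$. So, in the norm
of $Y^{2m}(0,\tau)$,
\[
\|\Gamma f-\Gamma\tilde f\|\le
\big(C\tau+C(\tau)(r+\|f\|+\|\tilde f\|)\big)\|f-\tilde f\|.
\]
Fix $\tau$ with $C\tau\le1/4$. Then $\|\Gamma f^\circ-f^\circ\|\le C'r$ for some
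$C'$. For small $r$, the map $\Gamma$ has Lipschitz constant at most $1/2$ on the
closed ball of radius $2C'r$ about $f^\circ$ in $\mathcal F$, and so maps this
ball into itself. Its fixed point solves \eqref{weak}. Estimate \eqref{loc} and the
continuity in time follow from Step (2) and \eqref{trace}. When $\cN$ is absent,
no smallness is needed.

(4) \emph{Uniqueness.} Let $\tilde\eta$ be a strong solution and $\eta$ a solution
with the same data on $[0,T]$. Put $\xi:=\eta-\tilde\eta$ and $v:=\xi_t$, and let
$F,J,\cA$ belong to $\eta$. By \eqref{piola},
\[
\cT(y_3,\nabla\eta,\nabla u)-\cT(y_3,\nabla\tilde\eta,\nabla\tilde u)
=J\,\DD(\nabla v\,F^{-1})\cA+O\big((1+|\nabla\tilde u|)|\nabla\xi|\big).
\]
Test the difference of the two equations \eqref{weak} with $v$. Lemma
\ref{l:korn} and Young's inequality give
\[
\ddt\big((v,v)_{\br}+\|\xi\|_1^2\big)\le C(1+\|\tilde u\|_3^2)\|\xi\|_1^2,
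\]
where $C$ depends on the two solutions. By Gronwall's inequality, $\xi=0$.
\end{proof}

From now on $\tau$ is fixed, and $\cI_n:=(n\tau,(n+1)\tau)$. By continuity in time,
the value $(\eta,u)(\tau)$ of the above solution is again $m$-compatible, and the
fields $u^{(j)}$ that it determines are $\partial_t^ju(\tau)$. If it is small, we
can restart at $t=\tau$, and the two pieces form a solution in $X^m(0,2\tau)$. The
same applies at each time $n\tau$.

\subsection{Energy inequality for the linear problem}

\begin{lem}\label{l:basic}
Let $\gamma\ge0$ and $Q_\gamma\ge0$. There is a quadratic functional
$\mathsf e(\xi,v)$, equivalent to $\|\xi\|_1^2+\|v\|_0^2$, such that every solution
$\xi\in H^1(0,T;H^1_0)$ of \eqref{lin} with $f\in L^2(0,T;L^2)$ satisfies
\begin{equation}\label{basic}
\ddt\mathsf e(\xi,v)+c\big(Q_\gamma(\xi)+\|v\|_1^2\big)
\le C\int|f|\,|\nabla(\xi,v)|.
\end{equation}
\end{lem}

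\begin{proof}
By Lemma \ref{l:korn} there is $\kappa\in(0,1)$ with
$4\kappa(\phi,\phi)_{\br}\le\Psi(\phi)$ on $H^1_0$. Put
\[
\mathsf e:=\tfrac12\big((v,v)_{\br}+Q_\gamma(\xi)+\kappa\Psi_\gamma(\xi)\big)
+\kappa(v,\xi)_{\br}\ \ge\ \tfrac14\big((v,v)_{\br}+\kappa\Psi(\xi)\big).
\]
By Section \ref{s:known}(4) we may test \eqref{lin} with $v+\kappa\xi$. This gives
\[
\ddt\mathsf e+\Psi_\gamma(v)-\kappa(v,v)_{\br}+\kappa Q_\gamma(\xi)
=-\int f:\nabla(v+\kappa\xi).\qedhere
\]
\end{proof}

The next inequality will be used in two settings. In each we specify a constant
vector $\nu$ with $\nu_3=1$, write $\partial_\nu:=\nu\cdot\nabla$, and collect the
damped quantities in a list $W$:
\[
\begin{array}{llll}
\text{(a)}&\gamma=0,\ \bM_3\ne0,&\nu:=\bM/\bM_3,&
W:=(\xi,\partial_\nu\xi,\dv\xi,v,\nabla v);\\[1mm]
\text{(b)}&\gamma>0,&\nu:=e_3,&W:=(\xi,\nabla\xi,v,\nabla v).
\end{array}
\]
Let $\mathcal Z_m$ be the set of operators
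$\partial_t^{\alpha_0}\partial_1^{\alpha_1}\partial_2^{\alpha_2}$ with
$2\alpha_0+\alpha_1+\alpha_2\le2m$.

\begin{pro}\label{p:key}
Assume {\rm(a)} or {\rm(b)}, and $Q_\gamma\ge0$. Let $T\ge\tau$, and let
$\xi\in X^m(0,T)$ solve \eqref{lin} with $f\in Y^{2m}(0,T)$. Suppose that
\begin{equation}\label{hyp}
\|ZW\|_0^2\le C_0\big(Q_\gamma(Z\xi)+\|Zv\|_1^2\big)
\quad\text{for all }Z\in\mathcal Z_m\text{ and a.e.\ }t.
\end{equation}
Then, with a constant that depends on $\gamma$ and $C_0$ but not on $T$,
\begin{equation}\label{key}
\sup_{[0,T]}\cE_m[\xi]+\int_0^T\pn W_{2m}^2\,\dd t\lesssim
\cR:=\cE_m[\xi](0)
+\int_0^T\pn f_{2m}\big(\pn f_{2m}+\pn{(\xi,v)}_{2m+1}\big)\dd t.
\end{equation}
\end{pro}

\begin{proof}
Write $\partial^\alpha:=\partial_t^{\alpha_0}\partial_1^{\alpha_1}
\partial_2^{\alpha_2}\partial_\nu^{\alpha_3}$ and
$|\alpha|:=2\alpha_0+\alpha_1+\alpha_2+\alpha_3$, and put
\[
S_k:=\sum_{|\alpha|\le2m,\ \alpha_3\le k}\|\partial^\alpha W\|_0^2.
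\]
Since $\partial_3=\partial_\nu-\nu_1\partial_1-\nu_2\partial_2$, the sum $S_{2m}$
is equivalent to $\pn W_{2m}^2$. We show by induction on $k$ that
$\int_0^TS_k\,\dd t\lesssim\cR$.

(1) \emph{Tangential derivatives.} Each $Z\in\mathcal Z_m$ preserves the boundary
conditions and commutes with \eqref{lin}. Lemma \ref{l:basic} for $Z\xi$, together
with \eqref{hyp}, gives
\begin{equation}\label{tan}
\sup_{[0,T]}\sum_{Z\in\mathcal Z_m}\big(\|Z\xi\|_1^2+\|Zv\|_0^2\big)
+\int_0^TS_0\,\dd t\lesssim\cR.
\end{equation}

(2) \emph{An ODE for $\partial_\nu^2\xi$.} Write $h\equiv h'$ if $h-h'$ is a
linear expression in $W$, $\partial_1W$, $\partial_2W$ whose coefficients are
smooth functions of $y_3$ in each closed layer. Let $\chi$ stand for $\xi$ or $v$.
Both $\chi$ and $\partial_\nu\chi$ are linear expressions in $W$, so
\begin{equation}\label{cong}
\nabla\chi\equiv0,\qquad
\nabla\partial_\nu\chi\equiv\partial_\nu^2\chi\otimes e_3.
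\end{equation}
Since $\dv((\dv\xi)I-(\nabla\xi)^\TT)=0$, equation \eqref{lin} reads in each layer
\[
\br(v_t+2\gamma v+\gamma^2\xi)=\dv\Pi+g\br(e_3\dv\xi-\nabla\xi_3)+\dv f,\qquad
\Pi:=\DD\nabla v+(\CC_0+\gamma\DD)\nabla\xi.
\]
The stress $\Pi$ is a linear expression in $W$ alone. In case (a) this holds
because $\CC_0G$ depends only on $\tr G$ and $G\bM$. Hence
$\dv\Pi\equiv(\partial_\nu\Pi)e_3$, and \eqref{cong} yields
\begin{equation}\label{ode}
A\partial_\nu^2v+A_\gamma\partial_\nu^2\xi\equiv\br v_t-\dv f.
\end{equation}

(3) \emph{The induction step.} Let $0\le k<2m$. For $|\alpha|\le2m-1$ with
$\alpha_3=k$, put $\psi^\alpha:=\partial^\alpha\partial_\nu^2\xi$. We claim that
applying $\partial^\alpha$ to \eqref{ode} gives
\begin{equation}\label{odeest}
\|A\psi^\alpha_t+A_\gamma\psi^\alpha\|_0^2\lesssim S_k+\pn f_{2m}^2.
\end{equation}
The terms hidden by $\equiv$ produce derivatives of $W$ of order at most $2m$ with
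at most $k$ factors $\partial_\nu$. The same is true of the commutator
$[\partial^\alpha,A_\gamma]\partial_\nu(\partial_\nu\xi)$, because there at least
one $\partial_\nu$ falls on $A_\gamma$. The term $\br v_t$ produces
$\partial^\beta v_t$ with $|\beta|\le2m-1$ and $\beta_3\le k$. If $\partial^\beta$
contains a space derivative, then $\partial^\beta v_t$ is a combination of
derivatives of $\nabla v$ of order at most $2m$. If it does not, then
$|\beta|\le2m-2$, and $\partial^\beta v_t$ is a derivative of $v$ of order at most
$2m$. Both are controlled by $S_k$. This proves \eqref{odeest}.

The matrices $A$ and $A_\gamma$ are symmetric, independent of $t$, and uniformly
positive definite by \eqref{normal}. For $\psi=\psi^\alpha$ we have
\[
(A\psi_t+A_\gamma\psi)\cdot(\psi+\psi_t)
=\tfrac12\partial_t\big(\psi\cdot(A+A_\gamma)\psi\big)
+\psi\cdot A_\gamma\psi+\psi_t\cdot A\psi_t.
\]
Integration, Young's inequality and \eqref{odeest} therefore give
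\begin{equation}\label{nor}
\sup_{[0,T]}\|\psi^\alpha\|_0^2+\int_0^T\|(\psi^\alpha,\psi^\alpha_t)\|_0^2\,\dd t
\lesssim\cE_m[\xi](0)+\int_0^T\big(S_k+\pn f_{2m}^2\big)\dd t\lesssim\cR.
\end{equation}
By \eqref{cong}, $\partial_\nu W$ is congruent to a linear expression in
$\partial_\nu^2(\xi,v)$ with constant coefficients. Hence
$S_{k+1}\lesssim S_k+\sum_\alpha\|(\psi^\alpha,\psi^\alpha_t)\|_0^2$, and the
induction is complete.

(4) \emph{The supremum.} Estimates \eqref{tan} and \eqref{nor} bound
$\sup(\|\xi\|_{2m+1}^2+\|\partial_t^mv\|_0^2)$. For $j<m$, estimate \eqref{trace}
gives $\sup\|\partial_t^jv\|_{2m-2j}\lesssim\|v\|_{Y^{2m+1}(0,T)}
\lesssim\|W\|_{Y^{2m}(0,T)}$.
\end{proof}

\section{Proof of Theorem \ref{t:stab}}\label{s:stab}

In this section $m=3$, $\gamma=0$ and $r^2:=\|\eta_0\|_7^2+\|u_0\|_6^2$. We may
assume $r>0$. Suppose that $n\ge1$ and that $\eta\in X^3(0,n\tau)$ is a solution
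with
\begin{equation}\label{apriori}
\sup_{\cI_k}\cE^{1/2}+\|\eta\|_{X^3(\cI_k)}\le\sigma\qquad\text{for }0\le k<n,
\end{equation}
where $\sigma$ is small. Neither the smallness required nor the constants below
depend on $n$.

\subsection{Decay estimate}

\begin{lem}\label{l:decay}
Under \eqref{apriori}, $\cL(t)\lesssim\sigma^2(1+t)^{-3}$ on $[0,n\tau]$.
\end{lem}

\begin{proof}
Apply Lemma \ref{l:basic} with $\xi=\eta$ and $f=\cN[\eta]$. Since
$|\cN|\lesssim|\nabla(\eta,u)|^2$, the right-hand side of \eqref{basic} is at most
a constant times
\[
\int|\nabla(\eta,u)|^3\lesssim\|(\eta,u)\|_2^3
\lesssim\|(\eta,u)\|_0^2\|(\eta,u)\|_6\lesssim\sigma\|(\eta,u)\|_0^2.
\]
By \eqref{stabilizing} this can be absorbed, so
$\mathsf e'+c\|(\eta,u)\|_0^2\le0$. Interpolation gives
\[
\mathsf e\lesssim\|\eta\|_0^{12/7}\|\eta\|_7^{2/7}+\|u\|_0^2
\lesssim\sigma^{2/7}\|(\eta,u)\|_0^{12/7}.
\]
Thus $x:=\mathsf e/\sigma^2$ satisfies $x'\le-cx^{7/6}$ and $x(0)\lesssim1$. Hence
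$x\lesssim(1+t)^{-6}$, that is,
$\|\eta\|_1+\|u\|_0\lesssim\sigma(1+t)^{-3}$. Interpolating once more,
\[
\|\eta\|_4^2+\|u\|_3^2\lesssim\|\eta\|_1\|\eta\|_7+\|u\|_0\|u\|_6
\lesssim\sigma^2(1+t)^{-3}.
\]
Finally, $\br u_t=\dv\cT$ and \eqref{moser} give
$\|u_t\|_1\lesssim\|\cT\|_2\lesssim\|(\eta,u)\|_3$.
\end{proof}

\subsection{Stability estimate}

By \eqref{tame} and Lemma \ref{l:decay},
$\|\cN[\eta]\|_{Y^6(\cI_k)}\lesssim\sigma^2(1+k)^{-3/2}$ for $k<n$. The
Cauchy--Schwarz inequality on each $\cI_k$ yields
\[
\int_0^{n\tau}\pn{\cN[\eta]}_6\big(\pn{\cN[\eta]}_6+\pn{(\eta,u)}_7\big)\dd t
\lesssim\sigma^3\sum_{k\ge0}(1+k)^{-3/2}\lesssim\sigma^3.
\]
We apply Proposition \ref{p:key} in case (a), with $\xi=\eta$. Its hypotheses hold
by \eqref{stabilizing}. Since $\cD\lesssim\pn W_6^2$, and $\cE(0)\lesssim r^2$ by
\eqref{jets}, there is $C_2\ge1$ such that
\begin{equation}\label{top}
\sup_{[0,n\tau]}\cE+\int_0^{n\tau}\cD\,\dd t\le C_2(r^2+\sigma^3).
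\end{equation}

Now take $\sigma:=C_1\sqrt{2C_2}\,r$. Choose $\delta$ so that, for $r\le\delta$,
this $\sigma$ is as small as required above, $\sigma\le r_0$, and
$\sigma^3\le r^2$. Proposition \ref{p:loc} gives \eqref{apriori} for $n=1$. If
\eqref{apriori} holds for some $n$, then $\cE(n\tau)\le2C_2r^2$ by \eqref{top}.
Restarting at $t=n\tau$ and using \eqref{loc}, we obtain \eqref{apriori} for
$n+1$. So the solution is global, and \eqref{main} follows from \eqref{top} and
Lemma \ref{l:decay}. Continuity in $H^7\times H^6$ and uniqueness are part of
Proposition \ref{p:loc}. \qed

\section{Proof of Theorem \ref{t:inst}}\label{s:inst}

In this section $m=1$ and $\Xi>1$. We use case (b) of Proposition \ref{p:key}, in
which $\pn W_2$ is equivalent to $\pn{(\xi,v)}_3$. If $\eta_0=0$ and
$u_0\in C_c^\infty(\Omega)$, then initially $\cS_\cA=\bar\cS$ and $\cT=0$ near
$\Sigma$. Such data therefore satisfy $\jump{\cS_\cA}|_{t=0}=0$, and they are
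$1$-compatible for both the nonlinear and the linearized problem.

\subsection{Linear instability}

\begin{pro}\label{p:lin}
There are $\Lambda>0$, $\tilde u_0\in C_c^\infty(\Omega)$ and $w\in H^1_0$, with
$Q_\Lambda\ge0$ and $Q(w)<0$, such that the solution
$(\eta^{\mathrm a},u^{\mathrm a})$ of the linearized problem with data
$(0,\tilde u_0)$ satisfies
\begin{equation}\label{lingrowth}
\|\eta^{\mathrm a}\|_{X^1(\cI_n)}\le C_3e^{\Lambda n\tau}\quad(n\ge0),\qquad
\lim_{t\to\infty}\|e^{-\Lambda t}u^{\mathrm a}(t)-\Lambda w\|_1=0.
\end{equation}
\end{pro}

\begin{proof}
(1) \emph{The growth rate.} For $s>0$ let
$\omega(s):=\inf\{Q_s(\phi):\phi\in H^1_0,\ (\phi,\phi)_{\br}=1\}$. By
\eqref{garding} and Rellich's theorem, the infimum is finite and attained. The
function $\omega(s)-s^2$ is an infimum of affine functions, so it is concave, and
$\omega$ is continuous on $(0,\infty)$. Since $\Xi>1$, the form $Q=D-R$ takes a
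negative value, so $\omega(s)<0$ for small $s$. Since
$|Q(\phi)|\lesssim\Psi(\phi)$, we have $\omega(s)>0$ for large $s$. Choose
$\Lambda$ with $\omega(\Lambda)=0$. Then $Q_\Lambda\ge0$, and
\[
K:=\{\phi\in H^1_0:Q_\Lambda(\phi)=0\}=\{\phi\in H^1_0:Q_\Lambda(\phi,\cdot)=0\}
\]
is a nonzero closed subspace. By Lemma \ref{l:ell}, $K\subset H^k$ for all $k$. As
the coefficients depend only on $y_3$, the operators $\partial_1$ and $\partial_2$
map $K$ into itself.

(2) \emph{Coercivity modulo $K$.} For $\psi\in H^1_0$,
\begin{equation}\label{gap}
\|\psi\|_1^2\lesssim Q_\Lambda(\psi)
+\sup_{\phi\in K,\ \|\phi\|_1=1}|\Psi_\Lambda(\psi,\phi)|^2.
\end{equation}
Otherwise the right-hand side tends to zero along a sequence $\psi_n$ with
$\|\psi_n\|_1=1$. A subsequence converges to some $\psi$, weakly in $H^1_0$ and
strongly in $L^2$. By lower semicontinuity $\psi\in K$. Then
$\Psi_\Lambda(\psi)=\lim\Psi_\Lambda(\psi_n,\psi)=0$, so $\psi=0$. Now
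\eqref{garding} forces $\|\psi_n\|_1\to0$, a contradiction.

(3) \emph{The linear solution.} Choose any $\tilde u_0\in C_c^\infty(\Omega)$ that
is not orthogonal to $K$ for $(\cdot,\cdot)_{\br}$. Define $w\in K$ by
$\Psi_\Lambda(w,\phi)=(\tilde u_0,\phi)_{\br}$ for all $\phi\in K$. Then $w\ne0$,
so $Q(w)=-\Lambda\Psi(w)-\Lambda^2(w,w)_{\br}<0$.

By Proposition \ref{p:loc}, $\eta^{\mathrm a}$ exists in $X^1(0,T)$ for all $T$.
The function $\xi:=e^{-\Lambda t}\eta^{\mathrm a}-w$ solves \eqref{lin} with
$\gamma=\Lambda$, $f=0$ and $(\xi,v)(0)=(-w,\tilde u_0)$. For $\phi\in K$,
equation \eqref{lin} says that $(v,\phi)_{\br}+\Psi_\Lambda(\xi,\phi)$ is constant
in time. By the choice of $w$ this constant is zero. Differentiating in $t$, or
replacing $\phi$ by its horizontal derivatives, we obtain
\[
\Psi_\Lambda(Z\xi,\phi)=-(Zv,\phi)_{\br}\qquad
\text{for all }Z\in\mathcal Z_1,\ \phi\in K.
\]
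So \eqref{gap} implies \eqref{hyp}, and Proposition \ref{p:key} gives
$\xi\in X^1(0,\infty)$. This proves the first claim in \eqref{lingrowth}. It also
shows that $\xi$ and $v$ belong to $H^1(0,\infty;H^1)$, so they tend to zero in
$H^1$. The second claim follows, since
$e^{-\Lambda t}u^{\mathrm a}-\Lambda w=v+\Lambda\xi$.
\end{proof}

\subsection{Error estimates}

For small $\delta$, Proposition \ref{p:loc} gives a unique maximal strong solution
$(\eta,u)$ of \eqref{TMRT} with data $(0,\delta\tilde u_0)$.

\begin{pro}\label{p:err}
There is $\epsilon_1>0$, independent of $\delta$, such that every $t\ge0$ with
$\delta e^{\Lambda t}\le\epsilon_1$ satisfies $t<T^{\max}$ and
\begin{equation}\label{err}
\|u(t)-\delta u^{\mathrm a}(t)\|_1\lesssim(\delta e^{\Lambda t})^2.
\end{equation}
\end{pro}

\begin{proof}
By \eqref{trace} and Proposition \ref{p:loc}, a solution that is small in
$X^1(\cI_n)$ continues to $\cI_{n+1}$, with
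$\|\eta\|_{X^1(\cI_{n+1})}\le C_4\|\eta\|_{X^1(\cI_n)}$. Put
$a_n:=\delta e^{\Lambda n\tau}$ and $L:=\max\{2C_3C_4,\,C_1\|\tilde u_0\|_2\}$. We
show by induction that, as long as $a_n\le\epsilon_1$,
\begin{equation}\label{ind}
\eta\in X^1(0,(n+1)\tau)\qquad\text{and}\qquad
\|\eta\|_{X^1(\cI_k)}\le La_k\quad\text{for }0\le k\le n.
\end{equation}
For $n=0$ this is \eqref{loc}. Assume \eqref{ind} and $a_n\le\epsilon_1$, with
$L\epsilon_1$ small enough for Lemma \ref{l:N}.

Take $\gamma:=3\Lambda/2$. Then $Q_\gamma\ge\Lambda\Psi/2$ is coercive, so
\eqref{hyp} holds for every $\xi$. The function
$\xi:=e^{-\gamma t}(\eta-\delta\eta^{\mathrm a})$ solves \eqref{lin} with
$f=e^{-\gamma t}\cN[\eta]$. It has $\cE_1[\xi](0)=0$, because the data agree and
$\cN[\eta](0)=0$ by \eqref{Nform}. Proposition \ref{p:key} and Young's inequality
give $\|\xi\|_{X^1}\lesssim\|f\|_{Y^2}$ on $(0,(n+1)\tau)$. By \eqref{lip} with
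$\tilde\eta=0$, it follows that
\begin{equation}\label{errn}
\|\eta-\delta\eta^{\mathrm a}\|_{X^1(\cI_n)}^2
\lesssim\sum_{k=0}^ne^{3\Lambda(n-k)\tau}(La_k)^4
=L^4a_n^4\sum_{k=0}^ne^{-\Lambda(n-k)\tau}\lesssim L^4a_n^4.
\end{equation}
For small $\epsilon_1$, this and \eqref{lingrowth} give
$\|\eta\|_{X^1(\cI_n)}\le2C_3a_n$. Hence the solution continues to $\cI_{n+1}$,
and \eqref{ind} holds for $n+1$. Finally, \eqref{err} follows from \eqref{errn}
and \eqref{trace}, with $n\tau\le t<(n+1)\tau$.
\end{proof}

\subsection{Existence of escape times}

Let $\mathfrak p$ be any of the four seminorms in \eqref{escape}. Each satisfies
$\mathfrak p\lesssim\|\cdot\|_1$. Since $Q(w)<0$, \eqref{Qform} shows that
$\int\br\,w_3\dv_\hh w_\hh>0$ and $|w_3|_0>0$. Therefore
$m_0:=\min_{\mathfrak p}\mathfrak p(\Lambda w)>0$.

For $0<\delta<\epsilon_0\le\epsilon_1$, define $T^\delta>0$ by
$\delta e^{\Lambda T^\delta}=\epsilon_0$. By Proposition \ref{p:err},
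$T^\delta<T^{\max}$ and
\[
\mathfrak p(u(T^\delta))\ge\epsilon_0\Big(m_0-C\epsilon_0
-C\|e^{-\Lambda T^\delta}u^{\mathrm a}(T^\delta)-\Lambda w\|_1\Big).
\]
Fix $\epsilon_0$ with $C\epsilon_0\le m_0/4$. Since $T^\delta\to\infty$ as
$\delta\to0$, by \eqref{lingrowth} there is $\delta_0\in(0,\epsilon_0)$ such that
the last term in the bracket has size at most $m_0/4$ for $\delta<\delta_0$. Then
\eqref{escape} holds with $\epsilon:=m_0\epsilon_0/2$, and
$T^\delta=\Lambda^{-1}\ln(2\epsilon/(m_0\delta))$. \qed

\begin{thebibliography}{99}\small

\bibitem{Ball} J.M. Ball, Convexity conditions and existence theorems in nonlinear
elasticity, Arch. Ration. Mech. Anal. 63 (1977) 337--403.

\bibitem{GHS} Y. Guo, C. Hallstrom, D. Spirn, Dynamics near unstable, interfacial
fluids, Commun. Math. Phys. 270 (2007) 635--689.

\bibitem{GS} Y. Guo, W.A. Strauss, Instability of periodic BGK equilibria, Comm.
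Pure Appl. Math. 48 (1995) 861--894.

\bibitem{GT10} Y. Guo, I. Tice, Linear Rayleigh--Taylor instability for viscous,
compressible fluids, SIAM J. Math. Anal. 42 (2010) 1688--1720.

\bibitem{GT13} Y. Guo, I. Tice, Almost exponential decay of periodic viscous
surface waves without surface tension, Arch. Ration. Mech. Anal. 207 (2013)
459--531.

\bibitem{Hide} R. Hide, Waves in a heavy, viscous, incompressible, electrically
conducting fluid of variable density, in the presence of a magnetic field, Proc.
Roy. Soc. London A 233 (1955) 376--396.

\bibitem{JTW} J. Jang, I. Tice, Y.J. Wang, The compressible viscous
surface-internal wave problem: nonlinear Rayleigh--Taylor instability,
arXiv:1501.07583.

\bibitem{JJ} F. Jiang, S. Jiang, Nonlinear stability and instability in the
Rayleigh--Taylor problem of stratified compressible MHD fluids, arXiv:1702.07529
(2017).

\bibitem{JJZ} F. Jiang, S. Jiang, W. Zhan, Instability of the abstract
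Rayleigh--Taylor problem and applications, arXiv:1811.11610.

\bibitem{KS} M. Kruskal, M. Schwarzschild, Some instabilities of a completely
ionized plasma, Proc. Roy. Soc. London A 223 (1954) 348--360.

\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and
Applications, Vol.~I, Springer, 1972.

\bibitem{Ray} Lord Rayleigh, Investigation of the character of the equilibrium of
an incompressible heavy fluid of variable density, Proc. London Math. Soc. 14
(1883) 170--177.

\bibitem{TW} Z. Tan, Y.J. Wang, Global well-posedness of an initial-boundary value
problem for viscous non-resistive MHD systems, arXiv:1509.08349.

\bibitem{Tay} G.I. Taylor, The instability of liquid surfaces when accelerated in a
direction perpendicular to their planes. I, Proc. Roy. Soc. London A 201 (1950)
192--196.

\bibitem{Taylor} M.E. Taylor, Partial Differential Equations III: Nonlinear
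Equations, 2nd ed., Springer, 2011.

\bibitem{Wang} Y.J. Wang, Sharp nonlinear stability criterion of viscous
non-resistive MHD internal waves in 3D, arXiv:1602.02554.

\end{thebibliography}
\end{document}
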